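\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{leftmargin=0.35in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\x{\times}
\def\d{\partial}
\def\id{\mathrm{id}}
\def\im{\mathrm{im}\,}
\def\Emb{\mathrm{Emb}}
\def\Diff{\mathrm{Diff}}
\def\B{\mathcal{B}}
\def\PB{\mathcal{PB}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\tL{\widetilde{\mathcal{L}}}

\title{A short computation of spaces of framed links in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
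Havens and Koytcheff computed the space of an irreducible framed link in the 3-sphere, modulo rotations, by a recursion on its companionship tree. They also related the space of a split link to the spaces of its pieces. We give a shorter proof of their theorem. We put mapping classes of the link exterior in a standard form and distinguish the standard forms by their effect on paths. The seven cases of the recursion become two. The proof uses neither the Smith conjecture nor the mapping class group computations of Johannson and of Hatcher and McCullough.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the space $\tL_F$ of framed links in $S^3$ isotopic to a given framed link $F$. Arnold asked for the fundamental group of the space of knots in a solid torus \cite[Problem 1970-14]{Arnold}. Havens and Koytcheff \cite{HK} answered him by computing $\tL_F/SO_4$ for every irreducible $F$. We reprove their main theorem, with fewer cases and fewer prerequisites.

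\subsection{Context: earlier results of Hatcher, Budney, and Havens--Koytcheff}
Hatcher \cite{HatcherKnots} used the Smale conjecture to reduce the study of a knot space to that of the mapping class group of the knot exterior, and he treated torus knots and hyperbolic knots. Budney \cite{BudneyTop} obtained a recursion for all knots, which Havens and Koytcheff extended to links. Their proof, the only one we know of, combines the following ingredients:
\begin{itemize}
\item the homotopy type of spaces of incompressible tori, which gives an exact sequence for restricting diffeomorphisms to one piece of the JSJ decomposition;
\item for a Seifert-fibered piece, Johannson's exact sequence \cite[Proposition 25.3]{Johannson} and Waldhausen's results on fiber-preserving isotopies, followed by splitting arguments for several families of links;
\item for a hyperbolic piece, the computation of Hatcher and McCullough \cite[Proposition 3.2]{HM}, Smith theory, the Smith conjecture, and Budney's ``no bad monodromy'' result \cite[Proposition 3.5]{BudneyTop}, which also uses a theorem of Sakuma on abelian branched covers.
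\end{itemize}
Split links and reducible 3-manifolds have since been studied in much more detail in \cite{BB, BBS}. For a recent account of mapping class groups of 3-manifolds, see \cite{Survey}.

\subsection{Main result}
Let $C_F$ be the exterior of a nontrivial irreducible framed link $F$. Choose a component of $F$, and call the adjacent JSJ piece of $C_F$ the \emph{root}. The root is the exterior of a link $L=(L_0,\dots,L_{n+r})$. Its first $n+1$ boundary tori lie in $\d C_F$, and exteriors of links $J_1,\dots,J_r$ are attached along the others. As in \cite{HK}, we record this by writing
\[
F=(\varnothing,\dots,\varnothing,J_1,\dots,J_r)\bowtie L.
\]
We allow $r=0$, in which case $F=L$. Section \ref{S:JSJ} has the details. We write $\B_m$ and $\PB_m$ for the braid and pure braid groups. For spaces, $X\rtimes Y$ denotes a bundle over $Y$ with fiber $X$.

\begin{theorem}[{\cite[Theorem 1.1]{HK}}]
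\label{Main}
(A) Let $F=(\varnothing,\dots,\varnothing,J_1,\dots,J_r)\bowtie L$ be a nontrivial irreducible framed link, and put $\Pi:=\prod_{i=1}^r\pi_1(\tL_{J_i}/SO_4)$. Then $\tL_F/SO_4$ is aspherical, and its fundamental group is as follows.
\begin{itemize}
\item[(S)] If $C_L$ is Seifert-fibered with $s$ singular fibers, then
\[
\pi_1(\tL_F/SO_4)\cong \Z^{2n}\x(\B_F\ltimes\Pi).
\]
Here $\B_F\leq\B_{n+r+s}$ is the preimage of the permutation group generated by those transpositions $(n+i,\,n+i')$ for which $J_i$ and $J_{i'}$ are isotopic knots. It acts by permuting the factors of $\Pi$. If $r=0$ or $L$ is not a keychain link, the group is $\Z^{2n}\x\PB_{n+r+s}\x\Pi$.
\item[(H)] If $C_L$ is hyperbolic, then
\[
\pi_1(\tL_F/SO_4)\cong \Z^{2n+1}\x(\Z\ltimes\Pi).
\]
The generator of $\Z$ acts through an isometry of $C_L$, extended over the $C_{J_i}$.
\end{itemize}

(B) Let $F$ consist of irreducible sublinks $F_1,\dots,F_k$ lying in the interiors of disjoint balls $B_1,\dots,B_k$. Let $Q_k:=S^3-\coprod\mathrm{int}\,B_i$, and let $\Emb_0(Q_k,C_F)$ be the space of embeddings that extend to elements of $\Diff(C_F;\d C_F)$. Let $\E_i$ be the component of $F_i$ in the space of framed links in $\mathrm{int}\,B_i$. Then there is a homotopy fibration
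\[
\Emb_0(Q_k,C_F)\to\prod_{i=1}^k\E_i\to\tL_F/SO_4,
\]
and $\E_i\simeq SO_3\x(C_{F_i}\rtimes(\tL_{F_i}/SO_4))$. The restriction map from $\tL_F/SO_4$ to the connected aspherical space $\prod_i\tL_{F_i}/SO_4$ is surjective on $\pi_1$.
\end{theorem}

In \cite{HK}, part (A) is stated as seven cases. They are recovered as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
Case & Root & $\pi_1(\tL_F/SO_4)$\\
\hline
(i) & Seifert-fibered, $r=0$ & $\Z^{2n}\x\PB_{n+s}$\\
(ii) & hyperbolic, $r=0$ & $\Z^{2n+2}$\\
(iii) & $T_{p,q}$, \ $s=2$ & $\Z^{2n}\x\PB_{n+r+2}\x\Pi$\\
(iv) & $S_{p,q}$, \ $s=1$ & $\Z^{2n}\x\PB_{n+r+1}\x\Pi$\\
(v) & $R_{p,q}$, \ $s=0$ & $\Z^{2n}\x\PB_{n+r}\x\Pi$\\
(vi) & $KC_{n+r}$, \ $s=0$ & $\Z^{2n}\x(\B_F\ltimes\Pi)$\\
(vii) & hyperbolic & $\Z^{2n+1}\x(\Z\ltimes\Pi)$\\
\hline
\end{tabular}
\end{center}
Some links have several names, for instance $T_{3,3}=S_{2,2}=R_{1,1}$. As in \cite[Corollary 4.4]{HK}, one must then use the row with the correct value of $s$. The generators that come out of the proof are twists along tori (which correspond to loops of rotations of those tori), fractional twists completed by isometries, and braids.

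\subsubsection*{\textbf{What is simpler}}
Three changes shorten the proof of part (A).
\begin{itemize}
\item The group computation needs no spaces of tori or of fiberings. Uniqueness up to isotopy supplies generators, and the action on paths shows that there are no unexpected relations.
\item We treat boundary collars and neighborhoods of singular fibers just like the attached manifolds $C_{J_i}$. What remains of a Seifert-fibered root is a product, so one argument covers five of the seven cases.
\item For a hyperbolic root, we do not show that the relevant isometries act faithfully on $L_0$. We show only that they form a cyclic group or act by translations on all boundary tori. The one deep result needed for this is the equivariant loop theorem, which is itself an ingredient in the proof of the Smith conjecture.
\end{itemize}
No result of \cite{HK} is used, and none of the results in the last two items of the list in Section 1.1.

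\subsubsection*{\textbf{Sources of the ideas}}
The reduction to mapping class groups is Hatcher's \cite{HatcherKnots}. Extending braids over isotopic knot exteriors, and splitting the hyperbolic extension by lifting a lattice basis, are ideas of Budney \cite{BudneyTop}. The homomorphism $\rho$ in Section \ref{S:Hyp} measures the fractional twisting of Hatcher and McCullough \cite{HM}. Lemma \ref{Braids} is a form of a theorem of Birman and Hilden \cite{BH}, and the analysis of words behind it goes back to Larue and to Bacardit and Dicks; see \cite{BD}. Our proof of part (B) is a mild streamlining of the one in \cite{HK}, which was already short.

\subsection{Organization of the paper}
Section \ref{S:Prelims} states the classical results that we use. Section \ref{S:General} proves asphericity and the lemmas common to both kinds of root. Sections \ref{S:Seifert} and \ref{S:Hyp} prove statements (S) and (H). Section \ref{S:Split} proves part (B).

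\section{Preliminaries}
\label{S:Prelims}

We fix notation in Section \ref{S:Notation}. We then quote general results on diffeomorphisms in Section \ref{S:Background} and results on link exteriors in Section \ref{S:JSJ}.

\subsection{Notation and basic definitions}
\label{S:Notation}
\begin{itemize}
\item A \emph{framed link} is an orientation-preserving smooth embedding $F:\coprod S^1\x D^2\to S^3$. Its exterior $C_F$ is the closure of $S^3-\im F$. It is \emph{irreducible} if $C_F$ is irreducible, that is, if $F$ is not split. Knots are oriented.
\item $\Diff(N;\d N)$ is the group of diffeomorphisms of $N$ fixing $\d N$ pointwise, and
\[
\Gamma(N):=\pi_0\Diff(N;\d N).
\]
We use uniqueness of collars without comment, both to make such maps the identity near $\d N$ and to glue diffeomorphisms along surfaces.
\item Fix a smooth map $\phi:I\to I$ equal to $0$ near $0$ and to $1$ near $1$. For a torus $T=\R^2/\Lambda$ and $t\in\R^2$, define a diffeomorphism of $T\x I$ by
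\[
\tau_t(x,u):=(x+\phi(u)t,\,u).
\]
If $t\in\Lambda=H_1(T)$, it fixes the boundary, and we call it the \emph{twist along $t$}.
\item $P$ is a disk in $\R^2$ with $m$ small round holes of equal radius. Consider diffeomorphisms of $P$ that are the identity near the outer circle and translations near the holes. Their isotopy classes form the framed braid group $\Z^m\rtimes\B_m$, where $\Z^m$ is generated by Dehn twists about the holes. In this way we view braids as diffeomorphisms of $P$.
\end{itemize}

\subsection{Background on diffeomorphisms}
\label{S:Background}

\begin{fact}[Palais \cite{Palais}; Hatcher \cite{HatcherSmale}]
\label{Smale}
Restricting diffeomorphisms to a compact submanifold of the interior is a locally trivial fibration over its image, which is a union of components of the embedding space. The inclusion $SO_4\to\Diff^+(S^3)$ is a homotopy equivalence, and $\Diff(D^3;\d D^3)$ is contractible.
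\end{fact}

\begin{fact}[Waldhausen {\cite[Theorem 7.1]{Waldhausen}}; Hatcher \cite{HatcherHaken, HatcherSmale}; Ivanov \cite{Ivanov}]
\label{Haken}
Let $N$ be a compact, connected, orientable, irreducible 3-manifold with nonempty boundary. An element of $\Diff(N;\d N)$ that is homotopic to the identity rel $\d N$ is trivial in $\Gamma(N)$. The components of $\Diff(N;\d N)$ are contractible.
\end{fact}

\begin{fact}[Mostow--Prasad \cite{Prasad}; Waldhausen \cite{Waldhausen}]
\label{Mostow}
Let $V$ be obtained from an orientable cusped hyperbolic 3-manifold of finite volume by cutting off the cusps along flat tori of equal area. Then $V$ has finitely many isometries, and every diffeomorphism of $V$ is isotopic to one of them.
\end{fact}

\begin{fact}[Equivariant loop theorem, Meeks--Yau \cite{MY}]
\label{Loop}
Let a finite group $A$ act smoothly, preserving orientation, on a compact oriented 3-manifold $W$ with compressible boundary. Then there is a properly embedded disk $D\subset W$, with $\d D$ essential in $\d W$, such that $aD=D$ or $aD\cap D=\varnothing$ for each $a\in A$.
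\end{fact}

\begin{fact}[Artin \cite{Artin}]
\label{Artin}
The group $\B_m$ acts faithfully on $\pi_1(P)$, based on the outer circle.
\end{fact}

\subsection{JSJ decompositions, splicing, and Seifert-fibered links}
\label{S:JSJ}

\begin{fact}[Jaco--Shalen \cite{JS}; Johannson \cite{Johannson}; Thurston \cite{Thurston}]
\label{JSJ}
The exterior of an irreducible link can be cut along disjoint incompressible tori into Seifert-fibered pieces and hyperbolic pieces of finite volume. A minimal such family of tori is unique up to isotopy.
\end{fact}

The next fact defines the links $L$ and $J_i$ in the notation $F=(\varnothing,\dots,\varnothing,J_1,\dots,J_r)\bowtie L$.

\begin{fact}[{\cite[Propositions 2.2 and 2.4]{BudneyJSJ}}]
\label{Splice}
Fill each boundary torus of the root along the slope that is null-homologous on the far side of that torus in $S^3$. The result is $S^3$, and the cores form a link $L$. The same procedure identifies the components of the rest of $C_F$ with exteriors of links $J_1,\dots,J_r$. The components $L_{n+i}$ for which $J_i$ is a knot form an unlink $U\subset L$.
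\end{fact}

The $J_i$ are nontrivial and irreducible, because the JSJ tori are incompressible. The gluing of $C_{J_i}$ to $C_L$ exchanges meridians and longitudes.

For nonzero $p$ and $q$, let $T_{p,q}$ be the $(p,q)$-torus link. Adding one core of the standard genus-one splitting of $S^3$ gives $S_{p,q}$, and adding both gives $R_{p,q}$. The \emph{keychain link} $KC_m$ consists of an unknot and $m$ of its meridians. We call the latter \emph{keys} and orient them in parallel.

\begin{fact}[Burde--Murasugi \cite{BM}; see {\cite[Proposition 3.3 and Corollary 3.4]{BudneyJSJ}}]
\label{SeifertLinks}
Every link with Seifert-fibered exterior is one of $T_{p,q}$, $S_{p,q}$, $R_{p,q}$, or $KC_m$. In the first three families, any two components have nonzero linking number. The base of the fibering is planar, and there are at most two singular fibers, of coprime orders. Except for the unknot and the Hopf link, every diffeomorphism of the exterior is isotopic to a fiber-preserving one.
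\end{fact}

\section{Relationships between link spaces, mapping classes, and paths}
\label{S:General}

In Section \ref{S:Reduction} we pass from link spaces to mapping class groups and give a test for the triviality of a mapping class. In Section \ref{S:Pieces} we decompose $C_F$ and prove the two lemmas on which Sections \ref{S:Seifert} and \ref{S:Hyp} rest.

\subsection{Asphericity and the action on paths}
\label{S:Reduction}
Let $G_F\simeq\Diff(C_F;\d C_F)$ be the group of diffeomorphisms of $S^3$ that fix $\im F$ pointwise. Let $E:=\Diff^+(S^3)/SO_4$, where rotations act by post-composition.

\begin{proposition}
\label{Aspherical}
For any framed link $F$, the map $E\to\tL_F/SO_4$ given by $[g]\mapsto[g\circ F]$ is a principal $G_F$-bundle with contractible total space. If $F$ is irreducible, then $\tL_F/SO_4$ is aspherical, with fundamental group $\Gamma(C_F)$.
\end{proposition}

\begin{proof}
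Orthonormalizing the derivative of a framed link at one chosen point of its domain gives an oriented frame of $S^3$. This defines an $SO_4$-equivariant map $\tL_F\to SO_4$. So the principal $G_F$-bundle $\Diff^+(S^3)\to\tL_F$ is the product of $SO_4$ with $E\to\tL_F/SO_4$. Now apply Facts \ref{Smale} and \ref{Haken}.
\end{proof}

\begin{lemma}
\label{Paths}
Let $N$ be as in Fact \ref{Haken}, and let $f\in\Diff(N;\d N)$. If $f\circ\gamma\simeq\gamma$ rel endpoints for every path $\gamma$ with ends in $\d N$, then $f$ is trivial in $\Gamma(N)$. In particular, $\Gamma(S^1\x D^2)$ is trivial, and $t\mapsto\tau_t$ is an isomorphism $H_1(T)\to\Gamma(T\x I)$.
\end{lemma}

\begin{proof}
Up to homotopy, $N$ is built from $\d N$ by attaching cells of positive dimension. The hypothesis gives a homotopy from $f$ to the identity, rel $\d N$, on the 1-cells. It extends over the other cells because $N$ is aspherical, by the sphere theorem. So Fact \ref{Haken} applies.

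In a solid torus, every path with ends in the boundary is homotopic into the boundary. In $T\x I$, every such path is homotopic to a product of boundary paths and copies of one vertical arc or its reverse. The map $f$ alters that arc by some $t\in\pi_1(T)$, exactly as $\tau_t$ does.
\end{proof}

\subsection{Two general lemmas about splicing}
\label{S:Pieces}
Lemma \ref{Paths} proves Theorem \ref{Main}(A) for the Hopf link. For any other nontrivial irreducible $F$, write
\[
M:=C_F=V\cup N_0\cup N_1\cup\dots\cup N_m,\qquad m=n+r+s,
\]
where the $N_j$ are the following disjoint submanifolds and $V$ is the closure of their complement:
\begin{itemize}
\item $N_0,\dots,N_n$ are collars of the components of $\d M$ that lie in the root;
\item $N_{n+i}=C_{J_i}$ for $1\leq i\leq r$;
\item the last $s$ are fibered solid tori around the singular fibers of the root, with $s=0$ if the root is hyperbolic.
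\end{itemize}
Put $T_j:=V\cap N_j$. We identify $C_L$ with the union of $V$ and the $s$ solid tori, so $C_L$ lies in the interior of $M$. Since $T_0,\dots,T_{n+r}$ are incompressible, $C_L$ and $N_0,\dots,N_{n+r}$ are $\pi_1$-injective in $M$.

Call $f\in\Diff(M;\d M)$ \emph{adapted} if it preserves $V$ and each $N_j$, except that it may permute those $C_{J_i}$ for which $J_i$ is a knot. We then write $f(N_j)=N_{\sigma(j)}$. Since $f$ fixes the other end of the collar $N_0$, it acts trivially on $H_1(T_0)$.

\begin{lemma}
\label{Adapted}
\begin{itemize}
\item[(a)] Every class in $\Gamma(M)$ has an adapted representative $f$. Within the class, $f|_V$ can be replaced by any diffeomorphism of $V$ isotopic to it.
\item[(b)] An adapted map permutes the meridians of $L$ up to sign. If $\sigma(j)=j$, it acts on $H_1(T_j)$ by $\pm1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Make $f$ the identity on the collars. By Fact \ref{JSJ}, we may also assume that it preserves the family of JSJ tori. It then preserves $C_L$ and every $N_j$ that meets $\d M$. As $C_L$ and $V$ lie in the interior of $M$, any isotopy of either extends to an isotopy of $M$ rel $\d M$. This proves the second assertion, and the first if $s=0$. If $s>0$, make $f|_{C_L}$ fiber-preserving by Fact \ref{SeifertLinks}. The singular fibers have distinct orders, so $f$ preserves each of them. By uniqueness of tubular neighborhoods, we may assume that it preserves the $s$ solid tori.

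(b) Each $T_j$ separates $S^3$. By Mayer--Vietoris, $H_1(T_j)$ has a basis $\mu_j,\lambda_j$, unique up to signs, in which $\mu_j$ is null-homologous on the side containing $N_j$ and $\lambda_j$ is null-homologous on the side containing $V$. For $j\leq n+r$, the class $\mu_j$ is the meridian of $L_j$. Since $f$ extends over $S^3$, it sends $\mu_j$ to $\pm\mu_{\sigma(j)}$ and $\lambda_j$ to $\pm\lambda_{\sigma(j)}$. If $\sigma(j)=j$, the two signs agree because $f$ preserves the orientation of $T_j$.
\end{proof}

By Proposition \ref{Aspherical} and Lemma \ref{Paths},
\begin{equation}
\label{K}
K:=\prod_{j=1}^m\Gamma(N_j)\cong\Z^{2n}\x\Pi.
\end{equation}
Note that the collar $N_0$ is left out of this product.

\begin{lemma}
\label{Gluing}
Extension by the identity embeds $K$ in $\Gamma(M)$. The twists in the collars $N_0,\dots,N_n$ are central in $\Gamma(M)$.
\end{lemma}

\begin{proof}
Let $f$ be the identity on $V\cup N_0$ and trivial in $\Gamma(M)$. Let $\gamma$ be a path in $N_j$ with ends in $\d N_j$, where $1\leq j\leq n+r$. Each end of $\gamma$ either lies in $\d M$ or can be joined to $\d M$ by a path in $V\cup N_0$. The map $f$ fixes these added paths pointwise, and it fixes the homotopy class of the prolonged path. Hence $f\circ\gamma\simeq\gamma$ in $M$, and so also in $N_j$, by $\pi_1$-injectivity. By Lemma \ref{Paths}, $f|_{N_j}$ is trivial in $\Gamma(N_j)$. The remaining factors of $K$ are trivial groups.

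The twists are central because every class has a representative supported away from the collars.
\end{proof}

\section{Spaces of links with a Seifert-fibered root}
\label{S:Seifert}

We now prove statement (S). We first show that a braid is determined by its action on $\pi_1(P)$ even after some generators are given finite order. This is all that is needed to account for singular fibers.

Choose disjoint arcs $a_1,\dots,a_m$ from the holes of $P$ to the outer circle, missing the basepoint. Let $x_1,\dots,x_m$ be the dual basis of $\pi_1(P)$, represented by simple loops that go counterclockwise around the holes.

\begin{lemma}
\label{Braids}
Let $G$ be the quotient of $\pi_1(P)$ by relations $x_j^{d_j}=1$, with $d_j\geq2$, for some of the indices $j$. If $\beta\in\B_m$ and $\beta(x_j)=x_j$ in $G$ for all $j$, then $\beta=1$.
\end{lemma}

\begin{proof}
Represent $\beta(x_j)$ by a simple loop that crosses the arcs as few times as possible. Cutting $P$ along the arcs gives a disk, whose boundary contains two copies $a_i^\pm$ of each arc. The loop becomes a family of noncrossing chords. No chord has both ends on the same copy of an arc, since an innermost one could be pushed across that arc.

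Suppose that some chords join $a_i^+$ to $a_i^-$. Among their endpoints, let $v\in a_i$ be the one nearest the hole. By symmetry, we may assume that one of these chords joins $v^-$ to $u^+$. Then $u\neq v$, so $u$ is farther from the hole than $v$. Thus $v^+$ lies on the same side of this chord as the hole. The chord starting at $v^+$ must therefore end on $a_i^-$, nearer to the hole than $v$. This contradicts the choice of $v$.

So in the word in the $x_i^{\pm1}$ spelled by the loop, adjacent letters have different indices. Such a word is a normal form in the free product of cyclic groups $G$. As it equals $x_j$ in $G$, it is the single letter $x_j^{\pm1}$. The sign is $+$ because braids preserve exponent sums. Hence $\beta$ acts trivially on $\pi_1(P)$, and $\beta=1$ by Fact \ref{Artin}.
\end{proof}

\begin{proposition}
\label{SeifertRoot}
If the root is Seifert-fibered, then
\[
\boxed{\Gamma(M)\cong\B_F\ltimes K\cong\Z^{2n}\x(\B_F\ltimes\Pi).}
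\]
If $L$ is not a keychain link, then $\B_F=\PB_m$ and the product is direct.
\end{proposition}

\begin{proof}
Here $V\cong P\x S^1$ with $m\geq2$, and we take $T_0$ to lie over the outer circle. Let $h$ be the class of the fiber. Let $c_j$ be the class of the $j$-th boundary circle of $P\x\{1\}$, with the boundary orientation.

If at most one $J_i$ is a knot, then $\B_F=\PB_m$, and we use any product structure on $V$. Otherwise the unlink $U$ has at least two components. By Fact \ref{SeifertLinks}, $L$ is then a keychain link and $U$ consists of keys. In that case we use the product structure in which the unknot has exterior $D^2\x S^1$ and the keys are circles $\{\mathrm{pt}\}\x S^1$. On the torus of a key, $h$ is then the meridian of the attached knot, and $c_j=\pm\mu_j$ is its longitude, up to a sign that is the same for all keys.

\emph{The homomorphism.} Within each isotopy class of knots among the $J_i$, identify all the exteriors with one of them, matching the classes $h$ and $c_j$. A diffeomorphism of tori is determined up to isotopy by its effect on $H_1$. So we may assume that the identifications have the form $(\text{translation})\x\id$ on the boundary. For $\beta\in\B_F$, extend $\beta\x\id$ from $V$ to a diffeomorphism $\hat\beta$ of $M$, using these identifications on the $N_j$ that are moved and the identity on the others. Conjugation by $\hat\beta$ permutes the factors of $K$. We obtain a homomorphism
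\[
\Phi:\B_F\ltimes K\to\Gamma(M).
\]

\emph{Injectivity.} Suppose that $\hat\beta\kappa=1$ with $\kappa\in K$. Base $\pi_1(M)$ in $N_0\cap\d M$, and join this point to the basepoint of $P\x\{1\}$ through $N_0$. Since $\kappa$ is the identity on $V\cup N_0$, we have $\beta(x_j)=x_j$ in $\pi_1(M)$, hence in $\pi_1(C_L)$, hence in $\pi_1(C_L)/\langle h\rangle$. The last group is a group $G$ as in Lemma \ref{Braids}, where the $d_j$ are the orders of the singular fibers. So $\beta=1$, and then $\kappa=1$ by Lemma \ref{Gluing}.

\emph{Surjectivity.} We first check that the twists in $N_0$ lie in the image. The Dehn twist of $P$ about its outer circle is a product of a pure braid and Dehn twists about the holes. Taking the product with $S^1$ shows that the twist along $c_0$ is in the image. Next, rotate the fibers of $V$ through a full turn, tapering the rotation off in a collar of each $T_j$ in $N_j$. This isotopy shows that a product of twists along $h$, one in each of $N_0,\dots,N_m$, is trivial. So the twist along $h$ in $N_0$ lies in $K$.

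Now let $f$ be adapted. As $V$ is diffeomorphic to the exterior of $KC_m$, Fact \ref{SeifertLinks} and Lemma \ref{Adapted}(a) allow us to assume that $f|_V$ preserves fibers. It fixes $h$, because it acts trivially on $H_1(T_0)$. Therefore
\[
f(x,z)=(b(x),u_x(z)),\qquad b\in\Diff^+(P),\quad u:P\to\Diff^+(S^1)\simeq S^1.
\]
We claim that $f_*c_j=c_{\sigma(j)}$ for all $j$. If $\sigma(j)=j$, then $f$ acts on $H_1(T_j)$ by $\pm1$ and fixes $h$, so it acts trivially. If $\sigma(j)\neq j$, then both tori belong to keys. Lemma \ref{Adapted}(b) gives $f_*c_j=\pm c_{\sigma(j)}$, and the sign is $+$ because $b$ preserves orientation. In this second case, $f:N_j\to N_{\sigma(j)}$ is an orientation-preserving diffeomorphism of knot exteriors that matches their oriented meridians, so the two knots are isotopic.

By the claim, $u$ has degree zero on each boundary circle of $P$, so it is null-homotopic. If the boundary circles are allowed to rotate, $b$ is isotopic to a braid $\beta$, and we have just seen that $\beta\in\B_F$. By Lemma \ref{Adapted}(a), we may assume that $f|_V=\beta\x\id$. Then $\hat\beta^{-1}f$ is the identity on $V$, so it is the product of an element of $K$ and a twist in $N_0$.

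Thus $\Phi$ is an isomorphism. The second isomorphism holds because $\B_F$ acts trivially on the factor $\Z^{2n}$ in \eqref{K}.
\end{proof}

\begin{example}
A torus knot has $(n,r,s)=(0,0,2)$, giving $\PB_2\cong\Z$. A cable of a knot $J$ has $(n,r,s)=(0,1,1)$, giving $\Z\x\Gamma(C_J)$. A sum of $r\geq2$ copies of a prime knot $J$ has $n=s=0$, giving $\B_r\ltimes\Gamma(C_J)^r$. These are the groups found by Hatcher and Budney.
\end{example}

\section{Spaces of links with a hyperbolic root}
\label{S:Hyp}

We now prove statement (H). We first constrain the isometries of the root that extend over $M$ (Lemma \ref{Dichotomy}). We then express $\Gamma(M)$ as an extension of $\Z^2$ by $K$ and split it (Proposition \ref{HypRoot}).

Give $V=C_L$ the metric of Fact \ref{Mostow}. Let $A$ be the finite group of isometries of $V$ that extend to adapted diffeomorphisms of $M$. An element of $A$ acts trivially on $H_1(T_0)$, so it restricts to a translation of the flat torus $T_0=\R^2/\Lambda$. An isometry is determined by its restriction to a boundary torus. Hence
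\[
A=\Lambda'/\Lambda
\]
for a lattice $\Lambda'\subset\R^2$ containing $\Lambda$. In particular, $A$ is abelian.

\begin{lemma}
\label{Dichotomy}
Either $A$ is cyclic, or $A$ preserves each $T_j$ and acts on it by translations.
\end{lemma}

\begin{proof}
Suppose that $A$ is not cyclic. By Lemma \ref{Adapted}(b), $A$ permutes the straight meridians on $\d V$. Coning these off extends the action to a smooth, orientation-preserving action on $(S^3,L)$. This action preserves the unlink $U$, and it preserves each component of $L-U$.

\emph{Step 1: $A$ preserves the orientation of each component of $L-U$.}
The group $A$ acts on $L_0$ by rotations. As $A$ is not cyclic, this action has a nontrivial kernel. So $A$ contains the translation $g$ by $\mu_0/d$, for some $d\geq2$.

Let $X$ be the exterior of the knot $L_0$. Its first homology is generated by $\mu_0$, which $A$ fixes. By averaging, we find an $A$-invariant closed 1-form on $X$ with integral $1$ over $\mu_0$. It is the differential of a map $\theta:X\to\R/\Z$. For each $a\in A$, the difference $\theta\circ a-\theta$ is a constant $\chi(a)$. The map $\chi:A\to\R/\Z$ is a homomorphism, and it vanishes on every element with a fixed point in $X$. A meridian is the union of $d$ translates of an arc from a point $x$ to $gx$, so $\chi(g)=1/d\neq0$.

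Suppose that $a\in A$ reverses a component $L_j$ of $L-U$. Then $j\neq0$, so $L_j\subset X$. The element $g$ has no fixed point on $L_j$, so it does not reverse $L_j$. Therefore both $a$ and $ag$ reverse $L_j$, and both have fixed points on it. This gives $\chi(g)=\chi(ag)-\chi(a)=0$, a contradiction.

\emph{Step 2: $U$ is empty.}
Suppose not. Then the exterior of the unlink $U$ has compressible boundary, so it contains a disk $D$ as in Fact \ref{Loop}. We show that $D$ meets $L-U$ at most once.

Let $x\in D\cap L_j$. By Step 1, $A$ acts on $L_j$ through a cyclic group, so some $a\neq1$ fixes $L_j$ pointwise. The fixed set of $a$ in $S^3$ is a 1-manifold, and $L_j$ is one of its components. As $ax=x$, we have $aD=D$. A periodic map of a disk is conjugate to an orthogonal map, so the fixed set of $a|_D$ is connected. It therefore lies in $L_j$ and misses $\d D$. Thus $a|_D$ is a rotation whose only fixed point is $x$. Its derivative fixes no nonzero vector of $T_xD$, so $L_j$ is transverse to $D$ at $x$.

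If $x'$ is any point of $D\cap(L-U)$, the same argument gives a rotation $a'$ of $D$ whose only fixed point is $x'$. Since $a'$ commutes with $a$, it fixes $x$. Hence $x'=x$.

It follows that the essential curve $\d D\subset\d V$ is homotopic in $V$ either to a point or to a meridian on a different boundary torus. Neither is possible in a hyperbolic manifold. So $U$ is empty.

By the two steps, $A$ preserves every $L_j$ with its orientation, and hence fixes every $\mu_j$. By Lemma \ref{Adapted}(b), it acts trivially on each $H_1(T_j)$, so it acts on each $T_j$ by translations.
\end{proof}

\begin{proposition}
\label{HypRoot}
If the root is hyperbolic, then
\[
\boxed{\Gamma(M)\cong\Z\x(\Z\ltimes K)\cong\Z^{2n+1}\x(\Z\ltimes\Pi).}
\]
If $A$ is cyclic, then $\Z$ acts by conjugation by an extension to $M$ of a generator of $A$. Otherwise $A$ neither permutes nor reverses any of the $J_i$, and $\Z$ acts trivially.
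\end{proposition}

\begin{proof}
Write $N_0=T_0\x I$, with $T_0\x\{0\}\subset\d M$. For $t\in\Lambda'$, say that an adapted map has \emph{type $t$} if it equals $\tau_t$ on $N_0$ and the isometry $t+\Lambda\in A$ on $V$. By Lemma \ref{Adapted}(a) and Fact \ref{Mostow}, every class in $\Gamma(M)$ has an adapted representative that is an isometry $t'+\Lambda$ on $V$. On $N_0$, this representative differs from $\tau_{t'}$ by a twist, up to isotopy rel $\d N_0$, by Lemma \ref{Paths}. So every class has a representative of some type. Every $t\in\Lambda'$ occurs as a type, and types add under composition.

Suppose that a map of type $t$ is trivial in $\Gamma(M)$. Then it acts trivially on $\pi_1(V\cup N_0)\subset\pi_1(M)$, based in $\d M$. View this group as a lattice in $PSL_2(\C)$, with the cusp of $T_0$ at $\infty$. Lift the map to the universal cover of $V\cup N_0$ so as to fix the boundary plane at that cusp. Over $V$, this lift is the isometry $z\mapsto z+t$, so the map acts on the lattice as conjugation by this isometry. A lattice has trivial centralizer, so $t=0$.

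The type is therefore an invariant $\rho$ of the mapping class. The classes of type $0$ are those of $K$, so Lemma \ref{Gluing} gives an exact sequence
\[
1\to K\to\Gamma(M)\xrightarrow{\ \rho\ }\Lambda'\to1.
\]
We will find $\zeta,\alpha\in\Gamma(M)$ whose types form a basis of $\Lambda'$, such that $\zeta$ commutes with $\alpha$ and with $K$. It will follow that $\Gamma(M)=\langle\zeta\rangle\x(\langle\alpha\rangle\ltimes K)$.

Suppose that $A=\Lambda'/\Lambda$ is cyclic. By Smith normal form, $\Lambda'$ has a basis $t_1,t_2$ with $t_1\in\Lambda$, and then $t_2$ generates $A$. Let $\zeta$ be the twist along $t_1$ in $N_0$, which is central. Let $\alpha$ be any class of type $t_2$.

Otherwise $A$ acts on each $T_j$ by translations, by Lemma \ref{Dichotomy}. Each $t\in\Lambda'$ is then the type of a map which, for every $j\geq1$, has the form $\tau_v$ on a fixed thin collar of $T_j$ in $N_j$ and is the identity on the rest of $N_j$. Such maps commute with one another. They also commute with $K$, whose elements have representatives supported away from $V$ and these collars. Let $\zeta$ and $\alpha$ be two such maps whose types form a basis of $\Lambda'$.

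Finally, conjugation by $\alpha$ preserves the factor $\Pi$ in \eqref{K} and fixes the central factor $\Z^{2n}$. This gives the second isomorphism.
\end{proof}

Propositions \ref{Aspherical}, \ref{SeifertRoot}, and \ref{HypRoot} prove Theorem \ref{Main}(A).

\begin{remark}
In \cite[Section 6.4]{HK}, the cyclicity of $A$ is deduced from the assertion that it acts faithfully on $L_0$. Budney proved faithfulness when $L-L_0$ is an unlink, but it can fail for other hyperbolic links. For example, let $L_1$ be the closure of the pseudo-Anosov 3-braid $(\sigma_1\sigma_2^{-1})^2$, and let $L_0$ be its axis. The half-turn about $L_0$ is an isometry that translates both boundary tori, and it fixes $L_0$ pointwise. Lemma \ref{Dichotomy} applies to such roots as well.
\end{remark}

\section{Spaces of split links}
\label{S:Split}

We finish with part (B) of Theorem \ref{Main}. Of the results above, it needs only Proposition \ref{Aspherical}, which also gives the asphericity of $\prod_i\tL_{F_i}/SO_4$.

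\begin{proof}[Proof of Theorem \ref{Main}(B)]
Let $\iota:\prod_i\E_i\to\tL_F/SO_4$ take links in the balls $B_i$ to their union. Let $\D$ be the group of diffeomorphisms of $S^3$ that fix $Q_k$ pointwise, and let $H:=\D\cap G_F$. By Fact \ref{Smale}, $\D\simeq\prod_i\Diff(B_i;\d B_i)$ is contractible, and $\D\to\prod_i\E_i$ is a principal $H$-bundle. The natural map $\D\to E$ is $H$-equivariant and covers $\iota$. Hence
\[
\iota^*E\cong\D\x_HG_F.
\]
Since $E$ is contractible, this pullback is the homotopy fiber of $\iota$. It is also a bundle with contractible fiber $\D$ over $H\backslash G_F\cong G_F/H=\Emb_0(Q_k,C_F)$. This gives the homotopy fibration.

Next fix $i$, and let $Y$ be the space of pairs $(J,x)$ with $J\in\tL_{F_i}$ and $x\in S^3-\im J$. Then $Y/SO_4$ is a bundle over $\tL_{F_i}/SO_4$ with fiber $\mathrm{int}\,C_{F_i}\simeq C_{F_i}$. Let $Y_\infty\subset Y$ be the subspace where $x=\infty$. It consists of the links in $\tL_{F_i}$ that lie in $\R^3$, and $Y_\infty/SO_3=Y/SO_4$. Orthonormalizing the derivative of $J$ at one point gives an $SO_3$-equivariant map $Y_\infty\to SO_3$. Therefore
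\[
Y_\infty\cong SO_3\x(Y/SO_4)\simeq SO_3\x\bigl(C_{F_i}\rtimes(\tL_{F_i}/SO_4)\bigr).
\]
In particular, $Y_\infty$ is connected, so it is a single component of the space of framed links in $\R^3$. The inclusion $\mathrm{int}\,B_i\to S^3$ is isotopic to a diffeomorphism onto $\R^3$, which thus identifies $\E_i$ with $Y_\infty$.

Under this identification, the natural map $\E_i\to\tL_{F_i}/SO_4$ is homotopic to a fibration with connected fiber, so it is surjective on $\pi_1$. The product of these maps is $\iota$ followed by the restriction map $\tL_F/SO_4\to\prod_i\tL_{F_i}/SO_4$. So the restriction map is surjective on $\pi_1$.
\end{proof}

\end{document}
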